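\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bfseries How Many Effects Can Hidden Bias Explain?\\
Consistent Sensitivity Analysis for\\ False Discovery Proportions}
\author{Claude}
\date{Autonomous unpublished manuscript}
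\maketitle

\begin{abstract}
The usual sensitivity analysis for one outcome loses all power once hidden bias exceeds a finite threshold. We show that this threshold disappears for statements about the fraction of $K$ outcomes that a treatment affects. If the nonzero effects have independent components with bounded densities, then hidden bias of any fixed strength can explain away only $O(K^{2/3})$ of them, apart from a term due to sampling error. The outcomes may be arbitrarily dependent, and no factor model, negative control or sparsity is needed. With $B$ matched sets, the closed sensitivity analysis of Lin and Fogarty therefore overstates the number of true null hypotheses by $O(K^{2/3}+K\sqrt{\log K/B})$, simultaneously in every subset. It consistently estimates the false discovery proportion of large subsets, and it leads to a correct classification of all but a vanishing fraction of the outcomes. No valid procedure improves this rate by more than logarithmic factors. Under a marginal sensitivity model with large bias parameter $\Lambda$, we determine the order $K^{2/3}(\log\Lambda)^{1/3}$ up to absolute constants. Consistency is attainable in polynomial time, but under a standard lattice assumption the best polynomial-time rate is a power of $1/\log K$.
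\end{abstract}

\section{Introduction}

A sensitivity analysis asks how strong unmeasured confounding would have to be to account for an association \citep{ros87,ros02}. For one outcome and a standard test, the answer converges to a finite limit as the sample grows, the design sensitivity \citep{ros04}. Beyond that limit more subjects do not help. It is natural to ask whether more outcomes do, because one pattern of hidden bias must then account for all of them at once \citep{fs16}.

\citet{lf25} brought this idea to exploratory research. Building on \citet{gs11}, they bound the false discovery proportion (FDP) of every subset of outcomes, simultaneously, at a given strength $\Gamma$ of hidden bias. They prove that the claim that some outcome in a subset is affected is at least as robust as the claim for any single member. Their results do not say how much more robust collective claims can be, or how far the bound lies above the truth. Other work on multivariate sensitivity analysis concentrates on testing the global null hypothesis \citep{ros16,cof20,bek26,fhz26}.

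In this work we answer both questions for large numbers of outcomes. Hidden bias can easily push many correlated outcomes in one direction. To explain an outcome under a two-sided test, however, it must reproduce the \emph{size} of the observed association. Our main result, Theorem~\ref{thm:main}, shows that it can do so for only $O(K^{2/3})$ of $K$ effects whose sizes are dispersed, whatever the dependence among the outcomes. The upper bound on the FDP thus converges to the FDP itself at every fixed $\Gamma$, and the exponent $2/3$ is optimal. Dispersion is used only to prove that the bounds are tight. Their validity does not rest on it.

Earlier methods that use many outcomes to remove confounding restrict the way it acts. They posit a factor model together with negative controls or sparse effects \citep{wzho17}, a factor model with a bounded partial $R^2$ \citep{zheng24}, or conditional independence of the outcomes given the confounder \citep{zhou24}. \citet{damour21} show that overlap forces the average imbalance to vanish when the variables are weakly correlated. None of these restrictions is needed here. Our dispersion condition is in the spirit of independent causal mechanisms \citep{js18} and of smoothed analysis \citep{st04}.

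\subsection{Motivating example: an exposure and a molecular profile}\label{sec:example}

Consider a paired study of an exposure on thousands of protein concentrations. Suppose that the treated-minus-control differences are Gaussian with unit variances and arbitrary correlations, that there is no hidden bias, and that each protein is shifted by an independent amount drawn uniformly from $[-1,1]$. The investigator uses sign tests and allows $\Gamma=6$.

The design sensitivity of each test is at most $\Phi(1)/\Phi(-1)<5.4$. No individual finding survives, and separate worst-case $p$-values give the vacuous FDP bound of one in large samples. Theorem~\ref{thm:main} shows that, on the same data, the joint analysis gives a bound that tends to \emph{zero} as $K\to\infty$ with $\log K=o(B)$. If some proteins are unaffected, the bound tracks their true proportion.

Section~\ref{sec:setup} gives the framework. Section~\ref{sec:main} states the main theorem and its optimality, for matched designs and for a marginal sensitivity model. Section~\ref{sec:comp} treats computation. All proofs are in the Supplementary Material.

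\section{Sensitivity models with many outcomes}\label{sec:setup}

\subsection{The closed sensitivity analysis}

There are $B$ matched sets. Set $b$ has $n_b\ge2$ units, exactly one of which is treated. Unit $i$ has treatment indicator $Z_i$, potential outcomes $r_{Tik}$ and $r_{Cik}$, and observed response $R_{ik}$, for $k\in[K]$. The hypothesis $H_k$ states that $r_{Tik}=r_{Cik}$ for all $i$. We call outcome $k$ \emph{affected} if $H_k$ is false. Let $\cH_0$ index the true hypotheses, and let $V(\cR)=|\cR\cap\cH_0|$. The FDP of a nonempty $\cR\subseteq[K]$ is $V(\cR)/|\cR|$.

In Rosenbaum's model, given the potential outcomes and covariates, assignments are independent across sets and unit $i$ is the treated member of its set with probability $\varrho_i$. The vector $\varrho$ belongs to $\cP_\Gamma$, meaning that $\varrho_i\le\Gamma\varrho_{i'}$ for any two units in one set. A possibly randomized procedure $\hat v$ is \emph{valid at $\Gamma$} if, for all potential outcomes and all $\varrho\in\cP_\Gamma$,
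\[
\Pb\{V(\cR)\le\hat v(\cR)\text{ for every }\cR\subseteq[K]\}\ge1-\alpha .
\]

Outcome $k$ is tested with $T_k=\sum_iZ_iq_{ik}$, where the scores $q_{ik}$ are functions of the responses on that outcome. We use bounded scores, scaled so that two scores in one set differ by at most one. Write $\mu_k(\varrho)=\sum_i\varrho_iq_{ik}$, and let $\sigma_k^2(\varrho)\le B/4$ be the null variance of $T_k$. The bound of \citet{lf25} is
\[
v^*_\Gamma(\cR)=\max\Bigl\{|\cJ\cap\cR|:\ \text{for some }\varrho\in\cP_\Gamma,\
\{T_k-\mu_k(\varrho)\}^2<\chi^2_{1,1-\alpha/|\cJ|}\,\sigma_k^2(\varrho)\ \ \forall k\in\cJ\Bigr\}.
\]
Its validity rests on a normal approximation with $K$ fixed, so we also use a finite-sample version. Put $L=\log(2K/\alpha)$. Call $\cJ$ \emph{explainable at $\Gamma$} if a single $\varrho\in\cP_\Gamma$ satisfies
\begin{equation}\label{eq:explain}
|T_k-\mu_k(\varrho)|\le\sqrt{BL/2}\qquad\text{for all }k\in\cJ .
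\end{equation}
Let $\bar v_\Gamma(\cR)$ be the largest $|\cJ\cap\cR|$ over explainable sets $\cJ$. If the model holds at $\Gamma$, Hoeffding's inequality and a union bound show that $\cH_0$ is explainable with probability at least $1-\alpha$. Hence $\bar v_\Gamma$ is valid for all $B$ and $K$. Since $\chi^2_{1,1-\alpha/|\cJ|}\le2L$, we always have $v^*_\Gamma\le\bar v_\Gamma$.

\subsection{Dispersed effects}

Let $\cC$ be the set of controls. For $i\in\cC$, let $d_{ik}\in[-1,1]$ be the score of the treated unit in the set of $i$ minus $q_{ik}$, and write $d_k=(d_{ik})_{i\in\cC}$. Let $p$ be the probability vector on $\cC$ that gives each control in set $b$ a weight proportional to $1/n_b$. Then
\[
\theta_k=\ip{p}{d_k}
\]
is the observed association for outcome $k$, computed as though there were no hidden bias. We treat the effect sizes as random and condition on everything else.

\begin{condition}[Dispersed effects]\label{cond}
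There is a $\sigma$-field $\cG$ that determines the matched sets, the assignments, and a set $\cA$ containing all affected outcomes. There are constants $f>0$ and $h\ge0$ such that, conditionally on $\cG$:
\begin{enumerate}
\item[(a)] for each $k\in\cA$, the vector $d_k$ lies in a fixed set $\cD_k\subseteq[-1,1]^{\cC}$ that is totally ordered by coordinatewise comparison;
\item[(b)] the $\theta_k$, $k\in\cA$, are independent, and $\Pb(\theta_k\in I)\le f(|I|+h)$ for every interval $I$ of length $|I|$.
\end{enumerate}
\end{condition}

Part (a) says that a larger effect never lowers a treated-minus-control contrast. Part (b) says that each effect has some variation of its own, with $h$ allowing for discreteness. The control responses, the confounders and any component shared by the effects can all be placed in $\cG$, where they are unrestricted.

\begin{example}[Monotone effects]\label{ex:mono}
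Let $r_{Tik}$ be a nondecreasing function of a scalar $\tau_k$, and let $\cG$ determine these functions and the control responses. This allows heterogeneous effects and threshold models for binary outcomes. Part (a) then holds for Mantel--Haenszel scores, and for M-scores with a nondecreasing $\psi$-function and a fixed scale. If $r_{Tik}=r_{Cik}+\tau_k$ and the scores are the responses themselves, then $\theta_k-\tau_k$ is determined by $\cG$. In that case (b) holds with $h=0$ whenever the $\tau_k$ are conditionally independent with densities at most $f$.
\end{example}

\begin{example}[Sign tests]\label{ex:sign}
In matched pairs, let the treated-minus-control differences be $\tau_k+\varepsilon_{bk}$, and let $d_k$ be the vector of their signs. Suppose that the vectors $\varepsilon_b\in\mathbb R^K$ are i.i.d., and that each coordinate has density at least $g>0$ on $[-1,1]$. For $k\in\cA$, let the $\tau_k\in[-1,1]$ be independent of one another and of the errors and assignments, with $\Pb(\tau_k\in I)\le f_0(|I|+h_0)$. Then, on an event in $\cG$ of probability at least $1-2/B$, Condition~\ref{cond} holds with
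\[
f=f_0/(2g),\qquad h=h_0+4\sqrt{\log(BK)/B};
\]
see Section~\ref{app:add}. This covers the study in Section~\ref{sec:example}.
\end{example}

\section{Sharpness of sensitivity sets for the false discovery proportion}\label{sec:main}

\subsection{The number of effects that hidden bias can explain}

Put $\Lambda=\Gamma$ for matched pairs and $\Lambda=\Gamma^2$ for general matched sets. Put $\nu=1$ if the members of each $\cD_k$ differ by constant vectors, as in the additive case of Example~\ref{ex:mono}, and $\nu=\Lambda$ otherwise. Define
\[
\kappa=\min\{\log\Lambda,\ (\log\Lambda)^2/8\},\qquad c=(1+\Gamma)\sqrt{L/(2B)},
\]
and, for a number $G$ of outcomes,
\begin{equation}\label{eq:mstar}
m_\star(G)=20\,(\nu fG)^{2/3}\kappa^{1/3}+60\,fG\,(\nu c+h).
\end{equation}

\begin{theorem}[The $K^{2/3}$ law]\label{thm:main}
Assume Condition~\ref{cond}. Fix $\Gamma\ge1$ and a positive integer $m\ge m_\star(K)$. With conditional probability at least $1-2^{-m}$ given $\cG$, every set that is explainable at $\Gamma$ contains fewer than $m$ affected outcomes. On that event,
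\[
v^*_\Gamma(\cR)\le\bar v_\Gamma(\cR)<V(\cR)+m\qquad\text{for every }\cR\subseteq[K].
\]
\end{theorem}

The second term of \eqref{eq:mstar} is due to sampling error and discreteness, and is present even in a randomized experiment. The first term is the price of hidden bias. Its form is easy to guess for independent outcomes. The $m$ smallest effects have size about $m/(fK)$, a confounder can move $m$ independent outcomes by about $\sqrt{\kappa/m}$ each, and these sizes agree when $m^3\approx f^2K^2\kappa$. The content of the theorem is that no dependence among the outcomes gives the confounder a better order.

The proof passes through the explained outcomes one at a time and predicts each $\theta_k$ by exponential weights, using one bit of feedback per outcome. The predictions are so accurate that dispersed effects are unlikely to follow any of the $2^m$ possible sequences. The regret bound is classical \citep{cbl06}, and the device of enumerating the runs of an online learner comes from \citet{bps09}. For linear scores, the resulting estimate is related to the volume bounds of \citet{cp88} and to the link between regret and volume in \citet{mourtada23}.

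\begin{corollary}[Recovery of the affected outcomes]\label{cor:recover}
Suppose also that the sensitivity model holds at $\Gamma$. With probability at least $1-\alpha-2^{-m}$, we have $0\le\bar v_\Gamma(\cR)-V(\cR)<m$ for every $\cR$, and any largest explainable set differs from $\cH_0$ in fewer than $2m$ outcomes.
\end{corollary}

Suppose that $f$ is bounded, $h\to0$, $K\to\infty$ and $\log K=o(B)$. Then $m_\star(K)/K\to0$ for each fixed $\Gamma$, and this remains true if $\Gamma\to\infty$ and $\alpha\to0$ slowly enough. For any bounded amount of actual hidden bias, whose size need not be known, the FDP is then estimated consistently and uniformly over all sets containing a fixed fraction of the outcomes. The fraction of misclassified outcomes also tends to zero. Any number of the outcomes may be affected.

\citet{lf25} measure robustness by the generalized sensitivity value $\Gamma^*(\cR,r)=\inf\{\Gamma\ge1:v^*_\Gamma(\cR)>r\}$. In large samples it can be exponentially large in $K$.

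\begin{corollary}[Generalized sensitivity values]\label{cor:gsv}
Assume Condition~\ref{cond} for matched pairs with $\nu=1$, and let $\eta\in(0,1)$. Suppose that $\log\Gamma\le\eta^3K/(40^3f^2)$ and $c+h\le\eta/(120f)$. With probability at least $1-2^{-\eta K}$,
\[
\Gamma^*\bigl(\cR,\ V(\cR)+\lfloor\eta K\rfloor\bigr)\ge\Gamma\qquad\text{for every }\cR .
\]
\end{corollary}

\begin{remark}
Both dispersion and two-sided testing are needed. If all outcomes are copies of one another, with equal effects, then a configuration that explains one explains all. If the effects are additive and dispersed but the control responses are copies, then a configuration with $T_k\le\mu_k(\varrho)$ for the largest effect has that property for every $k$, when a common score from Example~\ref{ex:mono} is used. It therefore defeats all upper-tailed tests at once.
\end{remark}

\subsection{No valid procedure attains a better exponent}

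The closed sensitivity analysis uses only one sum statistic per outcome. The next result shows that other features of the data cannot improve its rate by more than logarithmic factors. Consider $B\ge2$ pairs with no hidden bias, and let
\begin{equation}\label{eq:gauss}
r_{Ci}\overset{\rm iid}{\sim}\mathcal N(0,\tfrac12I_K),\qquad r_{Ti}=r_{Ci}+\tau,\qquad\tau_k\overset{\rm iid}{\sim}{\rm Uniform}[-a,a],\quad0<a\le1 .
\end{equation}
Here $V([K])=0$ almost surely.

\begin{theorem}[Lower bound for matched pairs]\label{thm:lower}
Let $\Gamma>1$ and $\kappa_B=\min\{(\log\Gamma)/4,\ (\log\Gamma)^2/(64\log B)\}$. Define
\[
m_1=\Bigl\lfloor\min\Bigl\{\frac K2,\ \Bigl(\frac K{2a}\Bigr)^{2/3}\kappa_B^{1/3}\Bigr\}\Bigr\rfloor,\qquad
m_2=\frac K{2e}\min\Bigl\{1,\frac1{a\sqrt B}\Bigr\}.
\]
Under \eqref{eq:gauss}, every procedure that is valid at $\Gamma$ satisfies
\[
\Pb\{\hat v([K])\ge m_1\}\ge1-\alpha-2/B-e^{-m_1/4},\qquad
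\Pb\{\hat v([K])\ge m_2\}\ge1-\alpha-e^{-m_2/4}.
\]
\end{theorem}

Model \eqref{eq:gauss} is a case of Example~\ref{ex:sign}. For fixed $a$, $\alpha$ and $\Gamma>1$, Theorems~\ref{thm:main} and~\ref{thm:lower} therefore identify the optimal error of a valid FDP bound as
\[
K^{-1/3}+B^{-1/2},
\]
up to factors logarithmic in $B$ and $K$.

\subsection{The marginal sensitivity model}\label{sec:msm}

The law extends to unmatched studies and average effects. There the logarithmic gap in the term due to hidden bias can be closed.

Let $N$ units be i.i.d., with outcomes in $[0,1]$, observed covariates $x$ and unobserved covariates $u$. Assume that $r_C$ is independent of $Z$ given $(x,u)$, and that the odds of treatment given $(x,u)$ vary by a factor of at most $\Lambda$. The marginal sensitivity model of \citet{tan06} implies this for some $\Lambda$ whenever the nominal propensity score is bounded away from zero and one. No propensity score has to be estimated. In this subsection $H_k$ states that $\E(r_{Tk}-r_{Ck}\mid Z=1)=0$, and validity means simultaneous coverage under every law of this kind.

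Let there be $N_1$ treated units, with mean responses $\bar R_{Tk}$, and $N_0$ controls. Put $d_{ik}=\bar R_{Tk}-R_{ik}$ for $i\in\cC$, and let $p$ be uniform on $\cC$. Let $\cW_\Lambda$ be the set of positive probability vectors $w$ on $\cC$ such that
\begin{equation}\label{eq:W}
\max_i(w_i/p_i)\le\Lambda\min_i(w_i/p_i).
\end{equation}
With $c=\sqrt{\log(4K/\alpha)/2}\,(\Lambda N_0^{-1/2}+N_1^{-1/2})$, define
\[
\tilde v_\Lambda(\cR)=\max_{w\in\cW_\Lambda}\bigl|\{k\in\cR:|\ip w{d_k}|\le c\}\bigr| ,
\]
and set $\tilde v_\Lambda(\cR)=|\cR|$ if one of the groups is empty.

\begin{theorem}[Exact order]\label{thm:msm}
\begin{enumerate}
\item[(a)] The procedure $\tilde v_\Lambda$ is valid.
\item[(b)] Suppose that $\cG$ determines $\cA$, the assignments and the responses of the controls, and that Condition~\ref{cond}(b) holds. Define $m_\star$ with $\nu=1$ and the present $c$. For any positive integer $m\ge m_\star(K)$, with conditional probability at least $1-2^{-m}$, $\tilde v_\Lambda(\cR)<V(\cR)+m$ for every $\cR$.
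\item[(c)] Let treatment be assigned by a fair coin, and let $\tau_k$ be i.i.d.\ uniform on $[-a,a]$ with $0<a\le1/8$. Given $\tau$, let the potential outcomes be independent, with $r_{Ck}\sim{\rm Bernoulli}(1/2)$ and $r_{Tk}\sim{\rm Bernoulli}(1/2+\tau_k)$. Then (b) applies with $f=1/(2a)$ and $h=1/N_1$. For every $N$, every valid procedure satisfies
\[
\Pb\{\hat v([K])\ge m_3\}\ge1-\alpha-e^{-m_3/4},\qquad
m_3=\bigl\lfloor\min\{K/2,\ (K/a)^{2/3}\kappa^{1/3}/9\}\bigr\rfloor .
\]
\end{enumerate}
\end{theorem}

In large samples, the number of dispersed effects that hidden bias can explain is therefore, in the worst case, of order $\min\{K,(f^2K^2\kappa)^{1/3}\}$. For $f\ge4$ this is sharp up to absolute constants and rounding, jointly in $K$, $f$ and $\Lambda$.

\section{Computation with many outcomes}\label{sec:comp}

We return to matched designs. The results above concern large $K$, where the integer program of \citet{lf25} may be out of reach.

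\subsection{A consistent procedure in polynomial time}

Fix $G\le K$ and partition $[K]$ in advance into $\lceil K/G\rceil$ groups $\mathcal S_j$ of size at most $G$. Keeping the threshold in \eqref{eq:explain} unchanged, define
\[
\bar v_{\Gamma,G}(\cR)=\sum_j\bar v_\Gamma(\cR\cap\mathcal S_j).
\]
Whether a given set is explainable is a linear feasibility problem. At most $\lceil K/G\rceil2^G$ linear programs thus determine $\bar v_{\Gamma,G}(\cR)$ for all $\cR$.

\begin{theorem}[Grouping]\label{thm:group}
The procedure $\bar v_{\Gamma,G}$ is valid at $\Gamma$. Under Condition~\ref{cond},
\[
\frac1K\,\E\Bigl[\max_{\cR}\{\bar v_{\Gamma,G}(\cR)-V(\cR)\}\Bigm|\cG\Bigr]
\le40(\nu f)^{2/3}\Bigl(\frac\kappa G\Bigr)^{1/3}+120f(\nu c+h)+\frac2G .
\]
\end{theorem}

Taking $G=\lceil\log_2K\rceil$ gives a polynomial-time procedure for which hidden bias costs $O\{(\log K)^{-1/3}\}$. In practice one would make the groups as large as the solver permits.

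\subsection{A computational barrier}

The loss from a power of $K$ to a power of $\log K$ cannot be avoided, under a standard form of the learning with errors assumption \citep{regev09,acps09}.

\begin{assumption}[Subexponential learning with errors]\label{ass:lwe}
There are $\beta\in(0,1)$ and distributions $\chi_n$ on the integers in $[-n,n]$ with the following property. Put $K=2^{\lceil n^\beta\rceil}$. Draw $A$ uniformly from $\{0,\ldots,K-1\}^{K\times n}$, and independently draw $s\sim\chi_n^n$ and $e\sim\chi_n^K$. Every randomized algorithm with running time $K^{O(1)}$ has advantage $o(1)$, as $n\to\infty$, in distinguishing $(A,\,As+e\bmod K)$ from $(A,y)$, where $y$ is independent of $A$ and uniform on $\{0,\ldots,K-1\}^K$.
\end{assumption}

The usual choice for $\chi_n$ is a discrete Gaussian of width about $\sqrt n$, with $\beta$ small. Assumptions of this kind also underlie hardness results for learning halfspaces \citep{tiegel23,dkr23}. Below, a polynomial-time procedure reads polynomially many digits of each response.

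\begin{theorem}[Computational lower bound]\label{thm:lwe}
Fix $\Gamma>1$ and $\alpha\in(0,1)$, and suppose that Assumption~\ref{ass:lwe} holds. There are a constant $C$ and a sequence of paired studies, with $B=K\to\infty$ and no hidden bias, such that:
\begin{enumerate}
\item[(a)] with probability tending to one, $V([K])=0$ and $\bar v_\Gamma([K])=O(K^{2/3})$ for sign scores;
\item[(b)] every polynomial-time procedure that is valid at $\Gamma$ satisfies
\[
\Pb\{\hat v([K])\ge K/(\log K)^C\}\ge1-\alpha-o(1).
\]
\end{enumerate}
\end{theorem}

Part (b) covers every valid procedure, whatever statistics it uses. In particular, under Assumption~\ref{ass:lwe} no polynomial-time method can match the closed sensitivity analysis on all data sets.

\section{Discussion}

When many outcomes have effects of varied sizes, a sensitivity analysis for the FDP behaves like an analysis of an identified parameter. Hidden bias of bounded strength costs $K^{-1/3}$, and no valid procedure can improve that exponent. This gives a reason to measure many outcomes and to test them two-sidedly, even when the direction of each effect is anticipated.

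The results have limits. The constants in \eqref{eq:mstar} are not optimized, and the bound is not informative for a few dozen outcomes. The conclusions concern proportions and do not certify any single outcome. They distinguish zero from nonzero effects, and do not establish that an effect is large. Finally, Theorem~\ref{thm:lwe} is conditional and concerns a constructed family of studies. It would be useful to know which correlation structures permit the rate $K^{-1/3}$ in polynomial time, and to close the logarithmic gaps for matched pairs.

\newpage
\begin{center}\textbf{\Large Supplementary Material}\end{center}
\appendix

\section{Additional derivations}\label{app:add}

\subsection{Standard inequalities}

We use the following facts.
\begin{itemize}
\item If $X$ lies in an interval of length $\ell$, then $\log\E e^X\le\E X+\ell^2/8$. A sum of $n$ independent variables of this kind differs from its mean by more than $t$ with probability at most $2\exp\{-2t^2/(n\ell^2)\}$ \citep{hoeffding63}.
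\item A binomial variable with mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$ (Chernoff's bound).
\item The empirical distribution function $\hat F$ of $B$ i.i.d.\ draws from $F$ satisfies $\Pb(\|\hat F-F\|_\infty>\delta)\le2e^{-2B\delta^2}$ \citep{massart90}.
\item For a vector $\xi$ of independent fair signs, $\E|\ip v\xi|\ge\|v\|_2/\sqrt2$ \citep{szarek76}.
\end{itemize}

\subsection{Verification of Example~\ref{ex:sign}}

Let $\cG$ be generated by the errors and the assignments. The signs of $\tau_k+\varepsilon_{bk}$ are nondecreasing in $\tau_k$, which gives (a). Also $\theta_k=\Theta_k(\tau_k)$, where $\Theta_k(t)=B^{-1}\sum_b{\rm sign}(t+\varepsilon_{bk})$.

Put $\delta=\sqrt{\log(BK)/B}$. With probability at least $1-2/B$, the empirical distribution function of the $\varepsilon_{bk}$ is uniformly within $\delta$ of its expectation for every $k$. On that event,
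\[
\Theta_k(t')-\Theta_k(t)\ge2g(t'-t)-4\delta\qquad\text{for }-1\le t\le t'\le1 .
\]
The set $\{t\in[-1,1]:\Theta_k(t)\in I\}$ therefore has diameter at most $(|I|+4\delta)/(2g)$. Since $2g\le1$, it contains $\tau_k$ with probability at most $\{f_0/(2g)\}(|I|+4\delta+h_0)$.

\section{Proofs of results in Section~\ref{sec:main}}

\subsection{The main lemma}

For any positive probability vector $p$ on $\cC$, define $\cW_\Lambda$ by \eqref{eq:W}.

\begin{lemma}\label{lem:main}
Assume Condition~\ref{cond} and let $c>0$. Let $\mathcal S\subseteq\cA$ be determined by $\cG$, with $|\mathcal S|\le G$, and put
\[
M=\max_{w\in\cW_\Lambda}\bigl|\{k\in\mathcal S:|\ip w{d_k}|\le c\}\bigr| .
\]
Then $\Pb(M\ge m\mid\cG)\le2^{-m}$ for every positive integer $m\ge m_\star(G)$.
\end{lemma}

\begin{proof}
We condition on $\cG$ throughout.

\emph{Step 1: a regret bound.}
Let $w\in\cW_\Lambda$. The ratios $w_i/p_i$ average to one under $p$, so they lie in $[1/\Lambda,\Lambda]$. Hence the divergence $D(w)=\sum_iw_i\log(w_i/p_i)$ is at most $\log\Lambda$. The variable $-\log(w_i/p_i)$ has range at most $\log\Lambda$, and Hoeffding's lemma under $w$ gives $0\le-D(w)+(\log\Lambda)^2/8$. Thus $D(w)\le\kappa$.

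Put $\eta=\sqrt{2\kappa/m}$. Given $g_1,\ldots,g_m\in[-1,1]^{\cC}$, define probability vectors $w^{(1)},\ldots,w^{(m)}$ by
\begin{equation}\label{eq:ew}
w^{(j)}_i\ \propto\ p_i\exp\Bigl(\eta\sum_{l<j}g_{li}\Bigr).
\end{equation}
By Jensen's inequality, telescoping, and Hoeffding's lemma, in that order,
\[
\eta\sum_j\ip w{g_j}-D(w)\le\log\sum_ip_ie^{\eta\sum_jg_{ji}}
=\sum_j\log\sum_iw^{(j)}_ie^{\eta g_{ji}}
\le\eta\sum_j\ip{w^{(j)}}{g_j}+\frac{m\eta^2}2 .
\]
It follows that
\begin{equation}\label{eq:regret}
\sum_{j=1}^m\ip{w-w^{(j)}}{g_j}\le\sqrt{2\kappa m}\qquad\text{for all }w\in\cW_\Lambda .
\end{equation}
If $\kappa=0$, then $w=w^{(j)}=p$ and \eqref{eq:regret} is trivial.

\emph{Step 2: predictions that do not depend on the effects.}
Fix $\cJ=\{k_1<\cdots<k_m\}\subseteq\mathcal S$ and signs $s\in\{-1,1\}^m$. We define $g_1,\ldots,g_m$ recursively. Given $g_1,\ldots,g_{j-1}$, form $w^{(j)}$ by \eqref{eq:ew} and let
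\[
\mathcal E_j=\{d\in\cD_{k_j}:s_j\ip{w^{(j)}}d\ge0\}.
\]
If $\mathcal E_j$ is empty, discard $(\cJ,s)$. Otherwise let $\hat d_j$ be the coordinatewise infimum of $\mathcal E_j$ if $s_j=1$, and its coordinatewise supremum if $s_j=-1$. Put
\[
g_j=-s_j\hat d_j,\qquad\hat\theta_j=\ip p{\hat d_j}.
\]
The set $\mathcal E_j$ is totally ordered, so any finitely many of its members have a least and a greatest element. Taking one near-extremal member for each coordinate shows that $\hat d_j$ lies in the closure of $\mathcal E_j$. Therefore
\begin{equation}\label{eq:own}
\ip{w^{(j)}}{g_j}\le0 .
\end{equation}
The numbers $\hat\theta_1,\ldots,\hat\theta_m$ depend only on $\cJ$, $s$ and $\cG$.

\emph{Step 3: an explained set follows one sequence of predictions.}
Suppose that some $w\in\cW_\Lambda$ has $|\ip w{d_k}|\le c$ for all $k\in\cJ$. Choose the signs in order, taking $s_j=1$ if $\ip{w^{(j)}}{d_{k_j}}\ge0$ and $s_j=-1$ otherwise. This is possible because $w^{(j)}$ involves only $s_1,\ldots,s_{j-1}$.

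Then $d_{k_j}\in\mathcal E_j$. So $(\cJ,s)$ is not discarded, and $s_j(d_{k_j}-\hat d_j)$ has nonnegative coordinates. In particular,
\[
x_j:=s_j(\theta_{k_j}-\hat\theta_j)\ge0 .
\]
We also have $s_j\ip w{d_{k_j}-\hat d_j}\ge x_j/\nu$. When $\nu=\Lambda$, this follows from $w\ge p/\Lambda$. When the members of $\cD_{k_j}$ differ by constant vectors, $d_{k_j}-\hat d_j$ is constant and equality holds with $\nu=1$. Hence
\[
\ip w{g_j}=s_j\ip w{d_{k_j}-\hat d_j}-s_j\ip w{d_{k_j}}\ge x_j/\nu-c .
\]
Summing over $j$ and using \eqref{eq:regret} and \eqref{eq:own}, we obtain
\begin{equation}\label{eq:simplex}
x_1,\ldots,x_m\ge0,\qquad\sum_jx_j\le mu,\qquad\text{where }u=\nu\bigl(\sqrt{2\kappa/m}+c\bigr).
\end{equation}

\emph{Step 4: a union bound.}
For a fixed pair $(\cJ,s)$ that is not discarded, the $x_j$ are independent. By Condition~\ref{cond}(b),
\[
\E\bigl[e^{-x_j/u}\mathbf 1\{x_j\ge0\}\bigr]=\int_0^\infty e^{-t}\,\Pb(0\le x_j\le ut)\,dt\le f(u+h).
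\]
By Markov's inequality, \eqref{eq:simplex} has probability at most $\{ef(u+h)\}^m$. There are at most $2^m(eG/m)^m$ pairs $(\cJ,s)$. Step 3 now gives
\[
\Pb(M\ge m)\le\Bigl\{\frac{2\sqrt2\,e^2\,\nu fG\sqrt\kappa}{m^{3/2}}+\frac{2e^2fG(\nu c+h)}m\Bigr\}^m .
\]
Since $20^{3/2}>8\sqrt2\,e^2$ and $60>8e^2$, each term in braces is at most $1/4$ when $m\ge m_\star(G)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
Let $\varrho\in\cP_\Gamma$. The probabilities in each set sum to one, so
\[
T_k-\mu_k(\varrho)=\sum_{i\in\cC}\varrho_id_{ik}.
\]
In each set, the treated unit has probability at most $\Gamma$ times the total probability of the controls. Hence $S=\sum_{i\in\cC}\varrho_i\ge B/(1+\Gamma)$.

Put $w_i=\varrho_i/S$ for $i\in\cC$. The ratio $w_i/p_i$ is proportional to $n_b\varrho_i$, where $b$ is the set containing $i$. This quantity lies in $[1/\Gamma,\Gamma]$, and for pairs it lies in $[2/(1+\Gamma),\,2\Gamma/(1+\Gamma)]$. Thus $w\in\cW_\Lambda$. If \eqref{eq:explain} holds, then
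\[
|\ip w{d_k}|\le\sqrt{BL/2}\,/S\le c\qquad\text{for all }k\in\cJ .
\]
By Lemma~\ref{lem:main} with $\mathcal S=\cA$, with probability at least $1-2^{-m}$ every explainable set has fewer than $m$ members in $\cA$. Finally, $|\cJ\cap\cR|\le V(\cR)+|\cJ\cap\cA|$, because $\cA$ contains every affected outcome.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:recover} and~\ref{cor:gsv}}

\begin{proof}
For Corollary~\ref{cor:recover}, intersect the event in Theorem~\ref{thm:main} with the event that $\cH_0$ is explainable. The bounds on $\bar v_\Gamma-V$ follow at once. A largest explainable set $\hat{\cJ}$ has $|\hat{\cJ}|\ge|\cH_0|$, so $|\cH_0\setminus\hat{\cJ}|\le|\hat{\cJ}\setminus\cH_0|<m$.

For Corollary~\ref{cor:gsv}, the hypotheses make each term of $m_\star(K)$ at most $\eta K/2$. Theorem~\ref{thm:main} with $m=\lceil\eta K\rceil$ gives $v^*_\Gamma(\cR)\le V(\cR)+\lfloor\eta K\rfloor$ for all $\cR$. The claim follows because $v^*_\Gamma$ is nondecreasing in $\Gamma$.
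\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Write $X=(X_T,X_C)$ for the response vectors of the treated unit and the control in a pair. For a law $Q$ of $X$, let $Q_{\cJ}$ be the law of $X_{\cJ}=(X_{T,\cJ},X_{C,\cJ})$. Let $Q^{\leftrightarrow}_{\cJ}$ be the law with these two components exchanged.

\begin{lemma}\label{lem:swap}
Suppose that $Q_{\cJ}\le\Gamma Q^{\leftrightarrow}_{\cJ}$. Let the pairs be i.i.d., with $X\sim Q$ and with the position of the treated unit uniform and independent of $X$. Then every procedure valid at $\Gamma$ satisfies $\Pb\{\hat v([K])\ge|\cJ|\}\ge1-\alpha$.
\end{lemma}

\begin{proof}
We generate the same data from populations in which $\cJ\subseteq\cH_0$. Independently for each pair, draw $(\xi_1,\xi_2)$ from $(Q_{\cJ}+Q^{\leftrightarrow}_{\cJ})/2$. Let $\pi$ be the value of $dQ_{\cJ}/d(Q_{\cJ}+Q_{\cJ}^{\leftrightarrow})$ at that point. The hypothesis and its mirror image give $1/(1+\Gamma)\le\pi\le\Gamma/(1+\Gamma)$.

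Draw $X'$ from $Q$ given $X_{\cJ}=(\xi_1,\xi_2)$, and $X''$ from $Q$ given $X_{\cJ}=(\xi_2,\xi_1)$. Give unit 1 the potential outcomes $(r_T,r_C)=(X'_T,X''_C)$, and give unit 2 the potential outcomes $(X''_T,X'_C)$. On $\cJ$, both potential outcomes of unit $j$ equal $\xi_j$. Treat unit 1 with probability $\pi$.

Each unit is then treated with marginal probability $1/2$. If unit 1 is treated, then $(\xi_1,\xi_2)\sim Q_{\cJ}$ and we observe $X'\sim Q$. Otherwise $(\xi_2,\xi_1)\sim Q_{\cJ}$ and we observe $X''\sim Q$. Apply validity conditionally on the population, and average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{The first bound.}
The number of $k$ with $|\tau_k|\le2am_1/K$ is binomial with mean $2m_1$. With probability at least $1-e^{-m_1/4}$, there is a set $\cJ$ of $m_1$ such indices. Condition on such a $\tau$, and put $t=\|\tau_{\cJ}\|_2$. Then $t^2\le4a^2m_1^3/K^2\le\kappa_B$.

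We use the calculation behind the Gaussian mechanism of differential privacy \citep{dr14}. For the law $Q$ of $X$ given $\tau$,
\[
\ell:=\log\frac{dQ_{\cJ}}{dQ^{\leftrightarrow}_{\cJ}}=2\ip{\tau_{\cJ}}{X_{T,\cJ}-X_{C,\cJ}}\sim\mathcal N(2t^2,4t^2).
\]
Since $2t^2\le(\log\Gamma)/2$,
\[
Q(|\ell|>\log\Gamma)\le2\exp\{-(\log\Gamma)^2/(32t^2)\}\le2/B^2 .
\]
The event $\{|\ell|\le\log\Gamma\}$ depends only on $X_{\cJ}$ and is invariant under the exchange. So $Q$ conditioned on this event satisfies the hypothesis of Lemma~\ref{lem:swap}. The conditioning changes the law of $B$ pairs by at most $2/B$ in total variation, which proves the first bound.

\emph{The second bound.}
After averaging over $\tau$, the $K$ columns of treated and control responses are i.i.d.\ and independent of the assignments. Let $F$ be the law of one column, and let $F_0$ be its law when $\tau_k=0$. If $x$ is the sum of the treated responses, the symmetry of $\tau_k$ gives
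\[
\frac{dF}{dF_0}=\E_{\tau_k}\bigl[\cosh(2\tau_kx)e^{-B\tau_k^2}\bigr]\ge e^{-1}\Pb(|\tau_k|\le B^{-1/2})=\frac{2m_2}K=:\pi_0 .
\]
Thus $F=\pi_0F_0+(1-\pi_0)F_1$ for some law $F_1$.

Generate the outcomes independently, as follows. With probability $\pi_0$, the outcome is unaffected and has i.i.d.\ $\mathcal N(0,1/2)$ responses. Otherwise, draw a column from $F_1$, and give both units of pair $b$ its $b$th treated entry as $r_T$ and its $b$th control entry as $r_C$. Under uniform assignment, the data have the same law as under \eqref{eq:gauss}. In this population $V([K])$ is at least a binomial variable with mean $2m_2$. Validity and Chernoff's bound complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:msm}}

\begin{proof}
(a) Condition on the assignments, with both groups nonempty. Let $\omega$ be the odds of treatment given $(x,u)$, rescaled to lie in $[1,\Lambda]$. Put $\zeta_k=\E(r_{Ck}\mid Z=1)$ and $L'=\log(4K/\alpha)$.

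By latent unconfoundedness, the law of $(x,u,r_C)$ among the treated has density proportional to $\omega$ with respect to its law among the controls. So the variables $\omega_i(R_{ik}-\zeta_k)$, $i\in\cC$, are independent with mean zero. They lie in $[-\Lambda\zeta_k,\Lambda(1-\zeta_k)]$.

Let $w_i=\omega_i/\sum_{l\in\cC}\omega_l$, so that $w\in\cW_\Lambda$. Since $\sum_{l\in\cC}\omega_l\ge N_0$, Hoeffding's inequality shows that, for $k\in\cH_0$, each of
\[
\Bigl|\sum_{i\in\cC}w_iR_{ik}-\zeta_k\Bigr|\le\Lambda\sqrt{\frac{L'}{2N_0}},\qquad
|\bar R_{Tk}-\zeta_k|\le\sqrt{\frac{L'}{2N_1}}
\]
fails with probability at most $\alpha/(2K)$. With probability at least $1-\alpha$, therefore, $|\ip w{d_k}|\le c$ for all $k\in\cH_0$.

(b) Given $\cG$, the possible values of $d_k$ differ by constant vectors. So Condition~\ref{cond}(a) holds with $\nu=1$, and Lemma~\ref{lem:main} applies.

(c) Let $\cG$ be generated by the assignments and the responses of the controls. Given $\cG$, the treated means are independent. By the beta integral, each of their possible values has probability at most $f/(N_1+1)$. An interval $I$ contains at most $N_1|I|+1$ such values, so Condition~\ref{cond}(b) holds with $h=1/N_1$.

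For the lower bound, write $m=m_3$ and assume $m\ge1$. As in the proof of Theorem~\ref{thm:lower}, with probability at least $1-e^{-m/4}$ there is a set $\cJ$ of $m$ indices with $|2\tau_k|\le4am/K$. Condition on such a $\tau$. Put
\[
\ell=\max\{1,\lfloor\log\Lambda\rfloor\},\qquad\Lambda_0=\min\{\Lambda,e\},\qquad\lambda=\frac{\Lambda_0-1}{\Lambda_0+1}.
\]
Then $\Lambda_0^\ell\le\Lambda$. Also $\lambda=\tanh(\tfrac12\log\Lambda_0)\ge0.46\log\Lambda_0$, which gives $\ell\lambda^2\ge\kappa/10$.

We split $\cJ$ into at most $\ell$ groups $\mathcal S$, each with $\|2\tau_{\mathcal S}\|_2\le\lambda/\sqrt2$. If $m\ge\ell$, use groups of size at most $2m/\ell$. Then
\[
\|2\tau_{\mathcal S}\|_2^2\le\frac{32a^2m^3}{\ell K^2}\le\frac{32\kappa}{729\,\ell}\le\frac{\lambda^2}2 .
\]
If $m<\ell$, use singletons. In that case $\lambda>0.46$, while $|2\tau_k|\le1/4$.

Let $\xi=2r_C-1$, which is a vector of fair signs under the control law $P_0$. For one group, consider the vectors $\E_{P_0}\{\psi(\xi_{\mathcal S})\xi_{\mathcal S}\}$, as $\psi$ ranges over odd functions with $|\psi|\le\lambda$. They form a compact convex set with support function
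\[
v\mapsto\lambda\,\E_{P_0}|\ip v{\xi_{\mathcal S}}|\ge\lambda\|v\|_2/\sqrt2 .
\]
This set therefore contains $2\tau_{\mathcal S}$. Let $\psi_{\mathcal S}$ be a corresponding function, and put $\omega=\prod_{\mathcal S}\{1+\psi_{\mathcal S}(\xi_{\mathcal S})\}$. Then $\E_{P_0}\omega=1$, $\max\omega/\min\omega\le\Lambda$, and $\E_{P_0}(\omega r_{Ck})=1/2+\tau_k$ for $k\in\cJ$.

Now change the law of $r_C$ among the treated from $P_0$ to $\omega P_0$, leave everything else unchanged, and take $u=r_C$. The observed data keep their law. The odds of treatment given $u$ equal $\omega$, and $H_k$ is true for every $k\in\cJ$. Validity gives $\Pb\{\hat v([K])\ge m\mid\tau\}\ge1-\alpha$, and averaging over $\tau$ finishes the proof.
\end{proof}

\section{Proofs of results in Section~\ref{sec:comp}}

\subsection{Proof of Theorem~\ref{thm:group}}

\begin{proof}
If $\cH_0$ is explainable, then $\bar v_\Gamma(\cR\cap\mathcal S_j)\ge V(\cR\cap\mathcal S_j)$ for all $\cR$ and $j$. Summing over $j$ gives validity.

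Let $M_j$ be the variable in Lemma~\ref{lem:main} for $\mathcal S=\mathcal S_j\cap\cA$. The argument in Section~\ref{app:main} shows that $\bar v_{\Gamma,G}(\cR)-V(\cR)\le\sum_jM_j$ for every $\cR$. By Lemma~\ref{lem:main},
\[
\E(M_j\mid\cG)=\sum_{m\ge1}\Pb(M_j\ge m\mid\cG)\le m_\star(G)+1 .
\]
There are at most $2K/G$ groups, and the bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lwe}}

\begin{proof}
Take an input $(A,y)$ of either kind in Assumption~\ref{ass:lwe}. Write $A_k$ for the rows of $A$, and put $B=K$ and $M=n^4$. Draw $j_1,\ldots,j_K$ independently and uniformly from $\{-M,\ldots,M-1\}$, and set
\[
\tau_k=\frac{y_k/K+j_k}M\in[-1,1).
\]
For each unit $i$, draw $U_i\in\mathbb R^n$ with i.i.d.\ Laplace coordinates of scale $4n^2/\log\Gamma$, and $E_i\in\mathbb R^K$ with i.i.d.\ Laplace coordinates of scale one. Let
\[
r_{Cik}=\frac{\ip{A_k}{U_i}}{KM}+E_{ik},\qquad r_{Tik}=r_{Cik}+\tau_k ,
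\]
and assign treatment uniformly within pairs. Polynomially many digits of these data can be simulated in time $K^{O(1)}$, with total variation error $o(1)$. The studies in the theorem are those obtained when $y$ is uniform.

\emph{Uniform $y$.}
The $\tau_k$ are i.i.d., independent of $A$, and uniform on a grid of $2KM$ points. So all are nonzero with probability at least $1-1/(2M)$, and
\[
\Pb(\tau_k\in I)\le\tfrac12\{|I|+1/(KM)\}.
\]
Given $A$, the error vectors of the pairs are i.i.d. Each coordinate is a standard Laplace variable plus an independent variable $W$ with $\E|W|\le1+8/(n\log\Gamma)$, which is at most $2$ for large $n$. By Jensen's inequality, its density on $[-1,1]$ is at least $e^{-3}/2$.

Example~\ref{ex:sign} thus applies conditionally on $A$, with $\cA=[K]$, bounded $f$ and $h=O(\sqrt{\log K/K})$. Then $m_\star(K)=O(K^{2/3})$, and Theorem~\ref{thm:main} gives (a).

\emph{The case $y=As+e\bmod K$.}
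Put $x_k=(\ip{A_k}s+e_k)/K$. For large $n$ we have $|x_k|\le n^2+1$, so $x_k-y_k/K$ is an integer in $\{-M,\ldots,M-1\}$. Let $\cJ$ be the set of $k$ for which $j_k$ equals this integer. Then $|\cJ|$ is binomial with mean $K/(2M)$, and $|\cJ|\ge K/(4M)$ with probability tending to one.

Condition on $A$, $s$, $e$ and the $j_k$. For $k\in\cJ$ we have $\tau_k=x_k/M$, and hence
\[
r_{Tik}=\frac{\ip{A_k}{U_i+s}}{KM}+E_{ik}+\frac{e_k}{KM}.
\]
On $\cJ$, treated responses are therefore the same function of $(U_i+s,\,E_i+e/(KM))$ as control responses are of $(U_i,E_i)$. As in the Laplace mechanism \citep{dr14}, the log densities of these two vectors differ everywhere by at most
\[
\frac{\|s\|_1\log\Gamma}{4n^2}+\frac{\|e\|_1}{KM}\le\frac{\log\Gamma}4+\frac1{n^3}\le\frac{\log\Gamma}2
\]
for large $n$. So the laws $P_T$ and $P_C$ of the treated and control responses on $\cJ$ satisfy $\Gamma^{-1/2}P_C\le P_T\le\Gamma^{1/2}P_C$. Consequently
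\[
Q_{\cJ}=P_T\otimes P_C\le\Gamma\,P_C\otimes P_T=\Gamma Q_{\cJ}^{\leftrightarrow}.
\]
By Lemma~\ref{lem:swap}, every valid procedure has $\Pb\{\hat v([K])\ge K/(4M)\}\ge1-\alpha-o(1)$ in this case.

If $\hat v$ runs in polynomial time, then checking whether $\hat v([K])\ge K/(4M)$ is a test of $(A,y)$ that runs in time $K^{O(1)}$. By Assumption~\ref{ass:lwe}, the same probability bound must hold when $y$ is uniform. Since $M\le(\log_2K)^{4/\beta}$, part (b) follows for any $C>4/\beta$.
\end{proof}

\end{document}
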